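\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\re{\mathbb{R}}
\newcommand*\Sn{\mathbb{S}^n}
\newcommand*\delomega{\partial\Omega}
\newcommand*\Real{\operatorname{Re}}
\newcommand*\dist{\operatorname{dist}}
\newcommand*\Lip{\operatorname{Lip}}


\begin{document}

\title{An Aleksandrov-Fenchel Inequality With Density and the Failure of the Fractional Michael-Simon Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cabr\'e, Cozzi and Csat\'o proved a fractional Michael-Simon inequality on convex hypersurfaces of $\re^{n+1}$ and asked whether convexity can be dropped. We show that it cannot. Already the special case
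$$
  |\delomega|^{1-\frac{\alpha q}{n}}\leq C\int_{\delomega}|H_\alpha|^q\,d\sigma,\qquad 0<q<\frac n\alpha,
$$
fails for every $q$ if $\alpha<n/(n+1)$, and for every $\alpha$ if $q<1$. In the plane we prove, by means of the exterior conformal map, that the case $q=1$ survives for all connected sets and all $\alpha$, with the best constant, if arc length is given the density of harmonic measure. Our examples also show that, for large exponents, the fractional Willmore energy controls neither the area nor the distance between sheets.
\end{abstract}

\section{Introduction}

Let $n\geq1$, $\alpha\in(0,1)$, and let $\Omega\subset\re^{n+1}$ be a bounded open set with smooth boundary and outer unit normal $\nu$. Its fractional mean curvature at $x\in\delomega$ is
\begin{equation}\label{eq:H}
  H_\alpha(x)=\int_{\delomega}\frac{(y-x)\cdot\nu(y)}{|y-x|^{n+1+\alpha}}\,d\sigma(y)
  =\frac\alpha2\,\mathrm{P.V.}\!\int_{\re^{n+1}}\frac{\chi_{\Omega^c}(y)-\chi_\Omega(y)}{|y-x|^{n+1+\alpha}}\,dy,
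\end{equation}
where $\sigma$ is the surface measure. We write $|\delomega|=\sigma(\delomega)$ and let $h>0$ be the value of $H_\alpha$ for the unit ball. This paper is about the Aleksandrov-Fenchel type inequality
\begin{equation}\label{eq:AF}
  |\delomega|^{1-\frac{\alpha q}{n}}\leq C\int_{\delomega}|H_\alpha|^q\,d\sigma,\qquad 0<q<\frac n\alpha,
\end{equation}
with $C$ independent of $\Omega$. Our main result is that \eqref{eq:AF} is false if $\alpha<n/(n+1)$ or $q<1$. On the other hand, every connected $\Omega\subset\re^2$ satisfies, for all $\alpha$, the sharp inequality
\begin{equation}\label{eq:intro harmonic}
  \int_{\delomega}H_\alpha\,d\omega\geq h\left(\frac{2\pi}{|\delomega|}\right)^{\alpha},
\end{equation}
where $\omega$ is the harmonic measure at infinity. With $\sigma/|\delomega|$ in place of $\omega$, this would give \eqref{eq:AF} for $n=q=1$.

The inequality of Michael-Simon \cite{MS} and Allard \cite{Allard} is a Sobolev inequality on submanifolds. Thanks to a mean curvature term, its constant does not depend on the submanifold. For constant functions it gives \eqref{eq:AF} with $\alpha=q=1$ on every closed hypersurface. After the introduction of $H_\alpha$ by Caffarelli-Roquejoffre-Savin \cite{CRS} it became natural to look for a fractional version. Cabr\'e-Cozzi \cite{CC} proved a fractional Sobolev inequality on hypersurfaces with a lower density bound, and Thompson \cite{Thompson} established such a bound when $H_\alpha=0$. The first inequality with a curvature term is due to Cabr\'e-Cozzi-Csat\'o \cite{CCC}, see Theorem \ref{thm:CCC} below. It holds on convex hypersurfaces, for all values of the parameters, and contains \eqref{eq:AF}. In \cite[Section 1]{CCC} the validity of both inequalities on non-convex hypersurfaces is posed as an open question. The recent sharp results of D\"ohrer-Dohmen \cite{DD} and Lin-Yang-Yang-Yuan-Zhang \cite{Lin} on integrals of $H_\alpha$ concern convex curves. To our knowledge the question has remained open, and we answer it in the negative.

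Our planar result builds on the proof by Csat\'o \cite{Csato} of a planar isoperimetric inequality with density. He parametrizes $\delomega$ by the conformal map of the exterior and compares both sides with the leading coefficient of that map, using a holomorphic logarithm and the mean value property at infinity. We apply this idea to the difference quotients of the map, and it yields \eqref{eq:intro harmonic}. The resulting series is of the same kind as in the area theorem of Prawitz \cite{Prawitz}. For the classical mean curvature, integration against the equilibrium measure has been used by Agostiniani-Mazzieri \cite{AM} and Chodosh-Gianocca \cite{CG}.

Our counterexamples are of two kinds. One can keep the mean of $H_\alpha$ and concentrate it on a small set, which is effective when $q<1$. Or one can place almost all of the boundary where harmonic measure does not see it. The first is achieved by rapid oscillations of a sphere. For the second we \emph{maximize} the fractional perimeter among sets bounded by many concentric spheres. These two constructions use no complex analysis and work in every dimension. Sets bounded by many concentric spheres also appear, as self-shrinkers of the fractional mean curvature flow, in the work of Cesaroni-Novaga \cite{CN}.

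The second construction has a further consequence. Blatt-Giacomin-Scheuer-Schikorra \cite{BGSS} obtained uniform local parametrizations of convex hypersurfaces with bounded fractional Willmore energy $\int|H_\alpha|^q$, $q>n/\alpha$. They remarked that it is unclear whether this energy keeps distant sheets apart in general. Theorem \ref{thm:Willmore} shows that it does not when $q>1/(1-\alpha)$.

One range is not decided here: we do not know whether \eqref{eq:AF} holds when both $\alpha\geq n/(n+1)$ and $q\geq1$.

\section{An Aleksandrov-Fenchel Inequality With and Without Density}

For a bounded connected open set $\Omega\subset\re^2=\mathbb C$ with smooth boundary, let
$$
  \psi(z)=\lambda z+\sum_{m=0}^\infty a_mz^{-m},\qquad\lambda>0,
$$
be the conformal map of $\{|z|>1\}$ onto the unbounded component of $\mathbb C\setminus\overline\Omega$. The number $\lambda$ is the logarithmic capacity of $\overline\Omega$. The harmonic measure $\omega$ is the image under $\psi$ of the normalized arc length of the unit circle.

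\begin{theorem}\label{thm:main}
Let $n\geq1$, $\alpha\in(0,1)$ and $0<q<n/\alpha$. All sets are bounded and open, with smooth boundary.
\smallskip

(i) If $n=1$ and $\Omega$ is connected, then
\begin{equation}\label{eq:harmonic}
  \int_{\delomega}H_\alpha\,d\omega\geq h\,\lambda^{-\alpha}\geq h\left(\frac{2\pi}{|\delomega|}\right)^\alpha .
\end{equation}
The first inequality is an equality if and only if $\Omega$ is a disk.
\smallskip

(ii) If $q<1$, then there is no constant $C$ for which \eqref{eq:AF} holds for all $\Omega$. This remains so among sets with $H_\alpha>0$ in any $C^1$ neighborhood of the unit ball.
\smallskip

(iii) If $\alpha q<n/(n+1)$, then there is no such constant, even among radially symmetric sets with $H_\alpha\geq0$.
\smallskip

(iv) If $\alpha<n/(n+1)$, then there is no such constant for any $q$, even among radially symmetric sets.
\end{theorem}

\begin{remark}
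(a) By H\"older's inequality, (i) gives $\int|H_\alpha|^qd\omega\geq h^q(2\pi/|\delomega|)^{\alpha q}$ for every $q\geq1$. Disks give equality.
\smallskip

(b) The sets in (ii) are diffeomorphic to a ball. Those in (iii) and (iv) are unions of concentric shells. In (iii), $H_\alpha$ vanishes identically on all boundary spheres except the outermost one.
\smallskip

(c) The threshold in (iv) comes from the following count. A bounded region filled with $k$ sheets has boundary area of order $k$. We shall arrange that the typical sheet has curvature almost as small as $k^{\alpha-1}$. The two sides of \eqref{eq:AF} are then roughly $k^{1-\alpha q/n}$ and $k^{1-(1-\alpha)q}$.
\end{remark}

For comparison we state the result of \cite[Theorem 1.3]{CCC}.

\begin{theorem}[Cabr\'e-Cozzi-Csat\'o]\label{thm:CCC}
Let $\alpha,s\in(0,1)$, $p\geq1$, $sp<n$ and $p^*=np/(n-sp)$. There is $C=C(n,\alpha,s,p)$ such that for every convex open $\Omega\subset\re^{n+1}$ and every $u\in W^{s,p}(\delomega)$
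\begin{equation}\label{eq:MS}
  \|u\|^p_{L^{p^*}(\delomega)}\leq C\left(\int_{\delomega}\int_{\delomega}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,d\sigma\,d\sigma+\int_{\delomega}|H_\alpha|^{\frac{sp}\alpha}|u|^p\,d\sigma\right).
\end{equation}
\end{theorem}

Its proof rests on the pointwise bound $H_\alpha\geq c|\delomega|^{-\alpha/n}$, which is available because the first integrand in \eqref{eq:H} is nonnegative for convex sets. Part (i) says that in the plane this bound remains true on average, although the integrand changes sign. We prove it first.

\begin{proof}[Proof (Theorem \ref{thm:main} Part (i))]
\textit{Step 1.} Let $\Gamma\subset\delomega$ be the outer boundary curve, which carries $\omega$, and let $\Omega_0\supset\Omega$ be its interior. By the second formula in \eqref{eq:H}, on $\Gamma$ the curvature of $\Omega$ exceeds that of $\Omega_0$ by
$$
  \alpha\int_{\Omega_0\setminus\Omega}|x-y|^{-2-\alpha}\,dy .
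$$
This is positive unless $\Omega=\Omega_0$. Since $|\Gamma|\leq|\delomega|$, we may assume $\Omega=\Omega_0$. By the Kellogg-Warschawski theorem \cite[Theorem 3.6]{Pommerenke}, $\psi$ extends to a smooth diffeomorphism of $\{|z|\geq1\}$ onto $\Omega^c$.
\smallskip

\textit{Step 2.} At $y=\psi(z)$, $z=e^{i\theta}$, we have $\nu\,d\sigma=z\psi'(z)\,d\theta$. With $\zeta=e^{i\varphi}$ it follows that
$$
  \int_{\delomega}H_\alpha\,d\omega=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}|\psi(z)-\psi(\zeta)|^{-\alpha}\Real\frac{z\psi'(z)}{\psi(z)-\psi(\zeta)}\,d\theta\,d\varphi .
$$
The integrand is $O(|z-\zeta|^{-\alpha})$. We may therefore exchange $z$ and $\zeta$ and take the mean of the two expressions. This replaces the numerator $z\psi'(z)$ by $\frac12(z\psi'(z)-\zeta\psi'(\zeta))$. For $t\in(0,2\pi)$ and $|\zeta|\geq1$ define
$$
  Q_t(\zeta)=\frac{\psi(e^{it}\zeta)-\psi(\zeta)}{(e^{it}-1)\zeta}
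  =\lambda+\sum_{m=1}^\infty a_m\frac{e^{-imt}-1}{e^{it}-1}\,\zeta^{-m-1}.
$$
Substituting $z=e^{it}\zeta$ we obtain
\begin{equation}\label{eq:symmetrized}
  \int_{\delomega}H_\alpha\,d\omega=\frac12\int_0^{2\pi}\frac{S(t)}{|e^{it}-1|^{\alpha}}\,dt,
  \qquad
  S(t)=\frac1{2\pi}\int_0^{2\pi}|Q_t|^{-\alpha}\left(1+\Real\frac{\zeta Q_t'}{Q_t}\right)d\varphi .
\end{equation}
For the unit disk $S=1$, so that $h=\frac12\int_0^{2\pi}|e^{it}-1|^{-\alpha}dt$.
\smallskip

\textit{Step 3.} Since $\psi$ is injective, $Q_t$ has no zero in $\{|\zeta|\geq1\}$, and $Q_t(\infty)=\lambda$. Hence $Q_t$ has a holomorphic logarithm in $\{|\zeta|>1\}\cup\{\infty\}$, and
$$
  F(\zeta)=Q_t(\zeta)^{-\alpha/2}=\sum_{k=0}^\infty b_k\zeta^{-k},\qquad b_0=\lambda^{-\alpha/2},
$$
is smooth up to the unit circle. The integrand of $S(t)$ equals $|F|^2-\frac2\alpha\Real(\zeta F'\overline F)$. Parseval's identity gives
$$
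  S(t)=\sum_{k=0}^\infty\left(1+\frac{2k}\alpha\right)|b_k|^2\geq\lambda^{-\alpha}.
$$
Together with \eqref{eq:symmetrized} this is the first inequality in \eqref{eq:harmonic}. Equality holds exactly when $Q_t$ is constant for almost every $t$. This means that $a_m=0$ for all $m\geq1$, that is, $\Omega$ is a disk.
\smallskip

\textit{Step 4.} The mean value of $\psi'$ over the unit circle is $\lambda$. Hence $2\pi\lambda\leq\int_0^{2\pi}|\psi'(e^{i\theta})|\,d\theta=|\delomega|$, which is the second inequality.
\end{proof}

For Part (ii) we perturb the sphere with wavelength $\varepsilon$ and amplitude $\varepsilon^{1+\alpha}$. The area then changes by $o(1)$, whereas $H_\alpha$ changes at order one, in a way that can be prescribed.

\begin{proof}[Proof (Theorem \ref{thm:main} Part (ii))]
\textit{Step 1.} Fix $\delta>0$. The Fej\'er kernels are nonnegative, have mean $1$ and tend to $0$ almost everywhere. Since $q<1$, they tend to $0$ in $L^q$. Thus there is a trigonometric polynomial
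$$
  g(\tau)=1+\sum_{m\neq0}g_me^{im\tau}\geq0\qquad\text{with}\qquad\frac1{2\pi}\int_0^{2\pi}g^q\,d\tau<\delta .
$$
Choose $\eta\in C_c^\infty(-1,1)$ with $0\leq\eta<1$ and $\int_{\Sn}(1-\eta(\theta_1))^q\,d\sigma(\theta)<\delta$. Put
$$
  \kappa=\int_{\re^n}\frac{\cos z_1-1+z_1\sin z_1}{|z|^{n+1+\alpha}}\,dz=\alpha\int_{\re^n}\frac{1-\cos z_1}{|z|^{n+1+\alpha}}\,dz>0 .
$$
The equality follows by writing $z_1\sin z_1=z\cdot\nabla(1-\cos z_1)$ and integrating by parts. Define
$$
  w(\tau)=\sum_{m\neq0}\frac{g_m}{|m|^{1+\alpha}}e^{im\tau},\qquad
  a(t)=\frac{h\,\eta(t)}{\kappa\,(1-t^2)^{\frac{1+\alpha}2}},\qquad
  u(\theta)=\varepsilon^{1+\alpha}a(\theta_1)\,w\Big(\frac{\theta_1}\varepsilon\Big).
$$
For small $\varepsilon$, let $\Omega_\varepsilon$ be the set bounded by $\{(1+u(\theta))\theta:\theta\in\Sn\}$. With derivatives taken on $\Sn$ we have $|\nabla^ju|\leq C\varepsilon^{1+\alpha-j}$ for $j=0,1,2$. In particular $\Omega_\varepsilon$ tends to the unit ball in $C^1$.
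\smallskip

\textit{Step 2.} Let $x=(1+u(\theta))\theta$, $y=(1+u(\varphi))\varphi$ and $\rho=|\theta-\varphi|$, and set
$$
  D=u(\varphi)-u(\theta)+(\theta-\varphi)\cdot\nabla u(\varphi).
$$
Taylor's formula gives
\begin{equation}\label{eq:D bound}
  |D|\leq C\min\{\varepsilon^\alpha\rho,\ \varepsilon^{\alpha-1}\rho^2\},\qquad\text{hence}\qquad\int_{\Sn}\frac{|D|}{\rho^{n+1+\alpha}}\,d\sigma(\varphi)\leq C .
\end{equation}
We have $\nu(y)\,d\sigma(y)=(1+u(\varphi))^{n-1}\mathbf n\,d\sigma(\varphi)$, where $\mathbf n=(1+u(\varphi))\varphi-\nabla u(\varphi)$. A direct computation shows that
\begin{align*}
  |y-x|^2&=(u(\varphi)-u(\theta))^2+(1+u(\varphi))(1+u(\theta))\rho^2,\\
  (y-x)\cdot\mathbf n&=(1+u(\theta))D+(u(\varphi)-u(\theta))^2+\tfrac12(1+u(\varphi))(1+u(\theta))\rho^2 .
\end{align*}
Now $|u(\varphi)-u(\theta)|\leq C\varepsilon^\alpha\rho$ and $h=\frac12\int_{\Sn}\rho^{1-n-\alpha}d\sigma(\varphi)$. Using \eqref{eq:D bound} we therefore get, uniformly in $\theta$,
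\begin{equation}\label{eq:linearized}
  H_\alpha(x)=h+\int_{\Sn}\frac{D}{\rho^{n+1+\alpha}}\,d\sigma(\varphi)+O(\varepsilon^\alpha).
\end{equation}

\textit{Step 3.} Write $\varphi=\exp_\theta(\varepsilon z)$ with $z\in T_\theta\Sn$, and let $R>1$. By \eqref{eq:D bound}, the regions $|z|<1/R$ and $|z|>R$ contribute $O(R^{\alpha-1}+R^{-\alpha})$ to the integral in \eqref{eq:linearized}, uniformly in $\varepsilon$ and $\theta$. Put $\tau=\theta_1/\varepsilon$ and $v=e_1-\theta_1\theta$. In the remaining region
$$
  D=\varepsilon^{1+\alpha}a(\theta_1)\big[w(\tau+v\cdot z)-w(\tau)-(v\cdot z)\,w'(\tau+v\cdot z)\big]+O_R(\varepsilon^{2+\alpha}),
$$
while $\rho=\varepsilon|z|(1+O_R(\varepsilon))$ and $d\sigma=\varepsilon^n(1+O_R(\varepsilon))\,dz$. If $w$ is replaced by $e^{im\tau}$, the integral over $T_\theta\Sn$ of the bracket against $|z|^{-n-1-\alpha}$ is $\kappa|m|^{1+\alpha}|v|^{1+\alpha}e^{im\tau}$. Moreover $|v|^2=1-\theta_1^2$. Letting first $\varepsilon\to0$ and then $R\to\infty$, we find that uniformly in $\theta$
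$$
  H_\alpha(x)=h\Big(1-\eta(\theta_1)+\eta(\theta_1)\,g(\theta_1/\varepsilon)\Big)+o(1).
$$
Since $\max\eta<1$ and $g\geq0$, we have $H_\alpha>0$ for small $\varepsilon$. The coordinate $\theta_1$ has an integrable density under $\sigma$, so the mean of $g(\theta_1/\varepsilon)^q$ over $\Sn$ tends to the mean of $g^q$ over a period. By subadditivity of $t\mapsto t^q$,
$$
  \limsup_{\varepsilon\to0}\int_{\partial\Omega_\varepsilon}|H_\alpha|^q\,d\sigma\leq h^q(1+|\Sn|)\,\delta .
$$
As $|\partial\Omega_\varepsilon|\to|\Sn|$ and $\delta$ is arbitrary, (ii) follows.
\end{proof}

We turn to the radial examples. Let $K(z)=|z|^{-n-1-\alpha}$ and let
$$
  P(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx=\frac12\iint|\chi_E(x)-\chi_E(y)|\,K(x-y)\,dy\,dx
$$
be the fractional perimeter. We use its first variation \cite[Theorem 6.1]{FFMMM}: if $X$ is a smooth vector field with compact support and $\Omega$ is smooth and bounded, then
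\begin{equation}\label{eq:first variation}
  \frac{d}{d\tau}\Big|_{\tau=0}P\big((\mathrm{id}+\tau X)(\Omega)\big)=\frac2\alpha\int_{\delomega}H_\alpha\,X\cdot\nu\,d\sigma .
\end{equation}
For $r=(r_1,\dots,r_k)\in[0,\infty)^k$ let
$$
  \Omega(r)=B_{r_1}\triangle\cdots\triangle B_{r_k}
$$
be the symmetric difference of the balls of these radii centered at the origin. Reordering the radii, or replacing two equal radii by two zeros, does not change the set. We call $r$ \emph{reduced} if $r_1>\dots>r_N>0$ for some $N\leq k$ and the other entries vanish. In that case $\Omega(r)$ is, up to a null set, an open set bounded by $N$ spheres. We denote by $H_j$ the constant value of $H_\alpha$ on the sphere of radius $r_j$. Applying \eqref{eq:first variation} to a radial field supported near that sphere gives
\begin{equation}\label{eq:fj}
  f_j:=\frac{\partial}{\partial r_j}P(\Omega(r))=(-1)^{j-1}\frac2\alpha|\Sn|\,r_j^n\,H_j,\qquad 1\leq j\leq N .
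\end{equation}
From now on $c$ and $C$ denote positive constants which never depend on $k$.

\begin{lemma}\label{lem:perimeter}
(a) $P(E)\leq C|E|^{1-\alpha}|\partial E|^\alpha$ for every bounded smooth set $E$.
\smallskip

(b) $P(\Omega(r))$ is continuous in $r$ and is at most $C\sum_jr_j^{n+1-\alpha}$.
\smallskip

(c) For every $k$ there is $r\in[0,1]^k$ with $P(\Omega(r))\geq ck^\alpha$.
\smallskip

(d) Let $r$ be reduced, $\eta\in C_c^\infty(0,\infty)$ and $X(x)=\eta(|x|)x$. Then
$$
  \Big|\sum_{j=1}^N\eta(r_j)\,r_jf_j\Big|\leq C\Lip(X)\int_{\operatorname{supp}X}\dist(x,\partial\Omega(r))^{-\alpha}\,dx .
$$
\end{lemma}

\begin{proof}
For (a), integrate $\int|\chi_E(x+z)-\chi_E(x)|\,dx\leq\min\{2|E|,|z|\,|\partial E|\}$ against $K(z)$.

The second formula for $P$ gives $P(E\triangle E')\leq P(E)+P(E')$. This proves the bound in (b), and also
$$
  |P(\Omega(r))-P(\Omega(r'))|\leq\sum_jP(B_{r_j}\triangle B_{r_j'}).
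$$
Continuity then follows from (a).

For (c) take $r_j=(k+1-j)/k$. Then $\Omega(r)$ consists of every second shell of width $1/k$, beginning with the outermost, so $|\Omega(r)|\geq|B_1|/2$. For each $x\in\Omega(r)$, the set $B_{2/k}(x)\setminus\Omega(r)$ contains a ball of radius $1/(2k)$. Hence $\int_{\Omega(r)^c}K(x-y)\,dy\geq ck^\alpha$.

By \eqref{eq:fj}, the sum in (d) is the derivative \eqref{eq:first variation}. Write $\Phi=\mathrm{id}+\tau X$ and $\Omega=\Omega(r)$. Then
$$
  P(\Phi(\Omega))=\int_\Omega\int_{\Omega^c}K(\Phi(x)-\Phi(y))\det D\Phi(x)\det D\Phi(y)\,dy\,dx .
$$
For small $\tau$ the integrand differs from $K(x-y)$ by at most $C|\tau|\Lip(X)K(x-y)$. It does not differ at all if $x,y\notin\operatorname{supp}X$. It remains to note that $\int|\chi_\Omega(x)-\chi_\Omega(y)|K(x-y)\,dy\leq C\dist(x,\delomega)^{-\alpha}$.
\end{proof}

Part (iii) shows the mechanism in its simplest form.

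\begin{proof}[Proof (Theorem \ref{thm:main} Part (iii))]
Let $r$ maximize $P(\Omega(r))$ over $[0,1]^k$. We may take $r$ reduced, and we write $\Omega_k=\Omega(r)$. Since $P$ is homogeneous of degree $n+1-\alpha$, maximality gives $r_1=1$. The other radii lie in $(0,1)$, so $f_j=0$ and $H_j=0$ for $2\leq j\leq N$. Homogeneity now yields $f_1=(n+1-\alpha)P(\Omega_k)$. Therefore $H_\alpha\geq0$, and by Lemma \ref{lem:perimeter} (a)
$$
  \int_{\partial\Omega_k}|H_\alpha|^q\,d\sigma=C\,P(\Omega_k)^q\leq C|\partial\Omega_k|^{\alpha q}.
$$
By Lemma \ref{lem:perimeter} (a) and (c), $|\partial\Omega_k|\geq ck$. Since $\alpha q<1-\alpha q/n$, inequality \eqref{eq:AF} fails as $k\to\infty$.
\end{proof}

In this example the outermost sphere alone holds the others together. For large $q$ it is cheaper to share that task among many spheres, and we do so by replacing the constraint $r_j\leq1$ with a soft penalty.

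\begin{proposition}\label{prop:shells}
Let $0<\gamma<1-\alpha$. There are $c,C>0$, depending only on $n,\alpha,\gamma$, and for every $k$ a reduced $r\in[0,C]^k$ such that $\Omega_k=\Omega(r)$ satisfies
$$
  |\partial\Omega_k|\geq ck\qquad\text{and}\qquad|H_j|\leq Cj^{-\gamma}\quad\text{for }1\leq j\leq N .
$$
Moreover, the smallest radius $r_N$ tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Fix $b>n+1$ so large that $(1-\alpha)b/(b+\alpha)\geq\gamma$, and consider on $[0,\infty)^k$ the function
$$
  J(r)=P(\Omega(r))-\frac1{b+1}\sum_{j=1}^k(r_j-1)_+^{b+1}.
$$
By Lemma \ref{lem:perimeter} (b), $J$ is continuous and tends to $-\infty$ at infinity, so it has a maximizer $r$. Replacing two equal radii by zeros does not decrease $J$, so we may take $r$ reduced. Then
\begin{equation}\label{eq:EL}
  f_j=(r_j-1)_+^b,\qquad 1\leq j\leq N .
\end{equation}
The penalty vanishes on $[0,1]^k$, and so Lemma \ref{lem:perimeter} (c) gives
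\begin{equation}\label{eq:large energy}
  P(\Omega_k)\geq J(r)\geq ck^\alpha .
\end{equation}

\textit{Step 2.} For $t>0$ let $m(t)$ be the number of radii in $[1+t,1+2t]$. We claim that
\begin{equation}\label{eq:count}
  m(t)\leq C\phi(t),\qquad\text{where}\quad\phi(t)=\Big((1+t)^n\,t^{-b-\alpha}\Big)^{\frac1{1-\alpha}} .
\end{equation}
Take a smooth $\eta$ supported in $I=[1+t/2,1+4t]$, with $0\leq\eta\leq1$, $\eta=1$ on $[1+t,1+2t]$ and $|\eta'|\leq C/t$. The field $X(x)=\eta(|x|)x$ satisfies $\Lip(X)\leq C(1+t)/t$. The interval $I$ contains at most
$$
  m^*(t)=m(t/2)+m(t)+m(2t)
$$
radii. They divide it into at most $m^*(t)+1$ intervals, whose lengths we call $d_i$. By H\"older's inequality,
$$
  \int_{\operatorname{supp}X}\dist(x,\partial\Omega_k)^{-\alpha}dx\leq C(1+t)^n\sum_id_i^{1-\alpha}\leq C(1+t)^nt^{1-\alpha}(m^*(t)+1)^\alpha .
$$
On the other hand, by \eqref{eq:EL} all $f_j$ are nonnegative, and
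$$
  \sum_j\eta(r_j)r_jf_j\geq(1+t)\,t^b\,m(t).
$$
If $m(t)\geq1$, then $m^*(t)+1\leq2m^*(t)$. Lemma \ref{lem:perimeter} (d) therefore gives, for all $t>0$,
\begin{equation}\label{eq:recursion}
  m(t)\leq C\phi(t)^{1-\alpha}m^*(t)^\alpha .
\end{equation}
The number $M=\sup_{t>0}m(t)/\phi(t)$ is finite, because $m$ is bounded and vanishes outside a compact subset of $(0,\infty)$. Since $\phi(t/2)+\phi(2t)\leq C\phi(t)$, we have $m^*\leq CM\phi$. So \eqref{eq:recursion} implies $M\leq CM^\alpha$. Hence $M\leq C$, which is \eqref{eq:count}.
\smallskip

\textit{Step 3.} Since $\phi(t)\to0$ as $t\to\infty$, there is $t_0$, independent of $k$, such that $m(t)=0$ for $t\geq t_0$. Thus $r_1<1+t_0$. Lemma \ref{lem:perimeter} (a) and \eqref{eq:large energy} now give $|\partial\Omega_k|\geq ck$.

If $r_j\leq1$, then $H_j=0$ by \eqref{eq:fj} and \eqref{eq:EL}. If $r_j=1+t$ with $0<t<t_0$, then $j$ radii are at least $1+t$, and \eqref{eq:count} yields
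$$
  j\leq\sum_{i\geq0}m(2^it)\leq C\,t^{-\frac{b+\alpha}{1-\alpha}} .
$$
Consequently $|H_j|\leq Ct^b\leq Cj^{-(1-\alpha)b/(b+\alpha)}\leq Cj^{-\gamma}$.
\smallskip

\textit{Step 4.} It remains to estimate $\rho=\min\{r_N,1\}$. By Step 3 we have $N\geq ck$. Hence for large $k$ there are two radii whose difference is at most $C/k$. Let $\Omega'$ be the set obtained by deleting these two. It differs from $\Omega_k$ by a shell of volume at most $C/k$, so Lemma \ref{lem:perimeter} (a) gives
$$
  P(\Omega')\geq P(\Omega_k)-Ck^{\alpha-1}.
$$
The function $\chi_{\Omega'}$ is constant in $B_\rho$. For $0<\delta\leq\rho/2$ it follows that
$$
  P(\Omega'\triangle B_\delta)-P(\Omega')\geq P(B_\delta)-2\int_{B_\delta}\int_{B_\rho^c}K(x-y)\,dy\,dx\geq c\,\delta^{n+1-\alpha}-C\delta^{n+1}\rho^{-\alpha}.
$$
If $\delta$ is a sufficiently small fixed multiple of $\rho$, the right side is at least $c\rho^{n+1-\alpha}$. The set $\Omega'\triangle B_\delta$ is described by at most $k$ radii, and its penalty does not exceed that of $\Omega_k$. The maximality of $J(r)$ thus forces $\rho^{n+1-\alpha}\leq Ck^{\alpha-1}$, and so $r_N\to0$.
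\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main} Part (iv))]
The assumption $\alpha<n/(n+1)$ means that $\alpha/n<1-\alpha$. Since also $\alpha/n<1/q$, we can choose $\gamma$ with
$$
  \frac\alpha n<\gamma<\min\Big\{1-\alpha,\frac1q\Big\}.
$$
The sets of Proposition \ref{prop:shells} then satisfy
$$
  \int_{\partial\Omega_k}|H_\alpha|^q\,d\sigma\leq C\sum_{j=1}^kj^{-\gamma q}\leq Ck^{1-\gamma q}
  \qquad\text{and}\qquad
  |\partial\Omega_k|^{1-\frac{\alpha q}n}\geq ck^{1-\frac{\alpha q}n}.
$$
The quotient of the first quantity by the second tends to $0$.
\end{proof}

\section{Applications: Michael-Simon Inequality and Fractional Willmore Energy}

We can now answer the question of \cite{CCC} on the inequality for functions.

\begin{theorem}\label{thm:MS fails}
Let $\alpha,s\in(0,1)$, $p\geq1$ and $sp<n$.
\smallskip

(i) If $\alpha<n/(n+1)$ or $sp<\alpha$, then there is no constant $C$ for which \eqref{eq:MS} holds for all bounded smooth open sets $\Omega\subset\re^{n+1}$ and all $u\in C^\infty(\delomega)$.
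\smallskip

(ii) If $sp<\max\{\alpha,n/(n+1)\}$, then there is no such constant even among sets with $H_\alpha\geq0$.
\end{theorem}

\begin{proof}
For $u=1$ the double integral vanishes, and \eqref{eq:MS} becomes \eqref{eq:AF} with $q=sp/\alpha<n/\alpha$. Statement (i) follows from Parts (ii) and (iv) of Theorem \ref{thm:main}, and statement (ii) from Parts (ii) and (iii).
\end{proof}

\begin{remark}
The test function is the characteristic function of $E=\delomega$. So the isoperimetric form of \eqref{eq:MS}, which is the case $p=1$, $u=\chi_E$, fails in the same range. Statement (ii) shows that, in the range given there, convexity cannot be weakened to nonnegativity of $H_\alpha$.
\end{remark}

The second application concerns exponents above $n/\alpha$. It is proved in \cite[Theorem 1.1]{BGSS} that if $q>n/\alpha$, $\Omega$ is convex and $\int_{\delomega}|H_\alpha|^qd\sigma\leq\Lambda$, then every point of $\delomega$ lies in a piece of $\delomega$ which is a graph over a ball of radius $R=R(n,\alpha,q,\Lambda)>0$.

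\begin{theorem}\label{thm:Willmore}
Let $n\geq1$ and $\alpha\in(0,1)$. For every $q$ with $1/(1-\alpha)<q\leq\infty$ there are smooth open sets $\Omega_k$, contained in a fixed ball of $\re^{n+1}$, such that $\|H_\alpha\|_{L^q(\partial\Omega_k)}$ is bounded and, as $k\to\infty$:
\smallskip

(i) $|\partial\Omega_k|\to\infty$;
\smallskip

(ii) the distance between two distinct components of $\partial\Omega_k$, both of diameter at least a fixed constant, tends to $0$;
\smallskip

(iii) the diameter of one component of $\partial\Omega_k$ tends to $0$.
\smallskip

\noindent In particular, for $q>\max\{n/\alpha,1/(1-\alpha)\}$ the above result of \cite{BGSS} is false without convexity.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:shells} with $1/q<\gamma<1-\alpha$. The radii are bounded and the sequence $(j^{-\gamma})$ belongs to $\ell^q$, so $\|H_\alpha\|_{L^q}$ is bounded. Statements (i) and (iii) are contained in the proposition. Since $\sum_jr_j^n\geq ck$, and there are at most $k$ radii, all of them bounded, at least $c'k$ radii exceed some fixed $c''>0$. Two of these differ by $O(1/k)$, which is (ii). Finally, a graph over a ball of radius $R$ is connected and has diameter at least $2R$. It therefore cannot lie in the component given by (iii) when $k$ is large.
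\end{proof}

\end{document}
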